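\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\mt}{\widetilde{m}}
\newcommand{\curve}{\boldsymbol{\gamma}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\bd}{bd}

\begin{document}

\title[A direct proof of Galashin's formula]{A direct proof of Galashin's formula for boundary correlations of the critical Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

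\begin{abstract}
Galashin expressed the boundary correlations of the critical $Z$-invariant Ising model through the linear span of an explicit trigonometric curve. We prove his formula directly from the definition of the model, by observing that the correlations and the curve are boundary values of solutions to the same local linear equation. The argument needs no induction, no dimers, and no star-triangle moves, and it covers degenerate regions without passing to a limit.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A rhombus tiling of a polygon $R$ carries Baxter's \emph{critical $Z$-invariant Ising model}~\cite{Bax}. Let $b_1,\dots,b_n$ be its boundary vertices, and let $M=(m_{p,q})$ be the $n\times n$ matrix of spin correlations between them; the definitions are recalled in Section~\ref{sec:background}. Galashin~\cite{Gal} found a formula for $M$ in terms of the sides of $R$. The purpose of this paper is to give a short, self-contained proof of that formula.

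\subsection{The formula}
Write $[2n]:=\{1,\dots,2n\}$. A \emph{region} (a \emph{valid region} in~\cite{Gal}) is a pair $R=(\tau,\boldsymbol\theta)$, where $\tau$ is a fixed-point-free involution of $[2n]$ and $\boldsymbol\theta=(\theta_1,\dots,\theta_{2n})\in\R^{2n}$ satisfies
\begin{equation}\label{eq:region}
\begin{aligned}
&\theta_{\tau(j)}=\theta_j+\pi/2 &&\text{if } j<\tau(j),\\
&0<\theta_k-\theta_j<\pi/2 &&\text{if } j<k<\tau(j)<\tau(k).
\end{aligned}
\end{equation}
Put $v_k:=e^{2i\theta_k}$, so that $v_{\tau(k)}=-v_k$. For a tiled polygon, $v_1,\dots,v_{2n}$ are the sides in counterclockwise order, and $\tau$ pairs the two ends of each strip of rhombi. The region is \emph{alternating} if $v_a=-v_b=v_c=-v_d$ for some $a<b<c<d$, and \emph{non-alternating} otherwise.

For $k\in[2n]$, let $J_k$ be the set of those $j$ for which $k,j,\tau(j)$ are distinct and occur in this cyclic order. It has $n-1$ elements. Let $r_k:=\#\{j\mid j<\tau(j)<k\}$, and define a curve $\curve=(\gamma_1,\dots,\gamma_{2n}):\R\to\R^{2n}$ by
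\begin{equation}\label{eq:curve}
\gamma_k(t):=(-1)^{r_k}\prod_{j\in J_k}\sin(t-\theta_j).
\end{equation}
Following Galashin and Pylyavskyy~\cite{GP}, let $\Mt=(\mt_{p,k})$ be the $n\times 2n$ matrix with
\begin{equation}\label{eq:double}
\mt_{p,2p-1}=\mt_{p,2p}:=1,\qquad
\mt_{p,2q-1}=-\mt_{p,2q}:=
\begin{cases}
(-1)^{p+q}\,m_{p,q},&q<p,\\
(-1)^{p+q+1}\,m_{p,q},&q>p,
\end{cases}
\end{equation}
and let $\phi(M)\subset\R^{2n}$ be its row span. Let $K_n$ be the $2n\times n$ matrix whose $q$-th column has $1/2$ in rows $2q-1,2q$ and zeros elsewhere. Then $\Mt K_n$ is the identity matrix, so $\dim\phi(M)=n$.

\begin{theorem}[Galashin~\cite{Gal}]\label{thm:main}
If $R$ is non-alternating, then $\phi(M)$ equals the linear span $\Span(\curve)$ of the vectors $\curve(t)$, $t\in\R$.
\end{theorem}

\begin{corollary}[Galashin~\cite{Gal}]\label{cor:main}
Let $R$ be non-alternating, and let $A$ be an $n\times 2n$ matrix with row span $\Span(\curve)$. One such matrix has rows $\curve(t_1),\dots,\curve(t_n)$, for any $0\le t_1<\dots<t_n<\pi$. Then $AK_n$ is invertible and $(AK_n)^{-1}A=\Mt$.
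\end{corollary}

Both statements are proved in Section~\ref{sec:proof}. In Section~\ref{sec:regular} we recover the closed formula for regular polygons, and in Section~\ref{sec:alternating} we prove Galashin's extension of Theorem~\ref{thm:main} to all regions.

\subsection{The method and earlier work}
The proof in~\cite{Gal} is an induction on the number of rhombi. It uses invariance under star-triangle moves to place a rhombus at the boundary. It then quotes~\cite[Theorem~3.22]{GP} for the effect on $\phi(M)$ of deleting that rhombus, a result from the theory which relates $\phi(M)$ to dimers and total positivity. Alternating regions are reached by a limit of divided differences. Pham-Mariotti~\cite{PM} carried the same induction over to elliptic weights, and pointed out a further case that it must treat, in which no crossing can be removed at the boundary. The formula was extended to the critical dimer model in~\cite{GalCrit}.

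We use none of these results. Instead we impose one linear equation at each rhombus, and let $\B\subset\R^{2n}$ be the space of boundary values of the solutions. We check that $\dim\B\le n$, that $\B$ contains the rows of $\Mt$, and that $\B$ contains $\curve(t)$. A triangularity argument shows that $\curve$ spans $n$ dimensions, and the theorem follows.

\begin{remark}
The tools are classical, and we reprove the little that we need. The local equation is the \emph{propagation equation}~\cite{Perk,DD,Mer01} for the spin-disorder correlators of Kadanoff and Ceva~\cite{KC}; see~\cite[Section~2]{Che} for a survey. The conservation law in Lemma~\ref{lem:dim} is the one behind Smirnov's primitive of the square of an observable~\cite{Smi,CS}. The solutions in Lemma~\ref{lem:curve} are a form of the discrete exponentials of Mercat and Kenyon~\cite{Mer04,Ken}, which were applied to this model by Boutillier and de~Tili\`ere~\cite{BdT}. The triangularity argument and the basis in Section~\ref{sec:alternating} are adapted from~\cite{Gal}. What we add is the identification of both sides of Galashin's formula with $\B$. Running the disorder lines along pseudolines makes all signs explicit, so that no double covers are needed.
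\end{remark}

\section{Background}\label{sec:background}

\subsection{Pseudoline arrangements}
Fix a region $R$, and mark points $d_1,\dots,d_{2n}$ counterclockwise on the boundary of a disk. Join $d_k$ to $d_{\tau(k)}$ inside the disk by a simple curve $\ell_k=\ell_{\tau(k)}$, called a \emph{pseudoline}. We require that two pseudolines meet at most once, transversally, and that no three share a point. Such an \emph{arrangement} always exists; for a tiled polygon, the midlines of the strips of rhombi form one. We fix an arbitrary arrangement throughout. By~\eqref{eq:region},
\begin{equation}\label{eq:parallel}
\text{$\ell_j$ and $\ell_k$ do not cross if $v_j=v_k$.}
\end{equation}

The crossings cut the pseudolines into \emph{segments}, and the pseudolines cut the disk into \emph{faces}. Let $s_k$ be the segment ending at $d_k$. Let $H_k$ be the open side of $\ell_k$ that contains the counterclockwise arc from $d_k$ to $d_{\tau(k)}$. The \emph{height} of a face $F$ is
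\[
h(F):=\#\{j\mid j<\tau(j),\ F\subset H_j\}.
\]
It changes by one across every segment. The face along the arc from $d_l$ to $d_{l+1}$ (for $0\le l\le 2n$, with indices taken modulo $2n$) has height
\begin{equation}\label{eq:height}
l-2\,\#\{j\mid j<\tau(j)\le l\}.
\end{equation}
Color the faces of odd height black and the others white. Each segment $s$ separates a black face $b(s)$ from a white face $w(s)$. The black face along the arc from $d_{2q-1}$ to $d_{2q}$ is called $b_q$. The faces $b_1,\dots,b_n$ need not be distinct.

Let $c$ be the crossing of $\ell_j$ and $\ell_k$, where $j<k<\tau(j)<\tau(k)$. We write $c_j,c_k,c_{\tau(j)},c_{\tau(k)}$ for the four segments at $c$, with $c_l$ leading toward $d_l$. The four faces at $c$ are labeled $F_0,F_1,F_2,F_3$ as in Figure~\ref{fig:crossing}. Their heights satisfy
\begin{equation}\label{eq:four}
h(F_1)=h(F_3)=h(F_0)+1,\qquad h(F_2)=h(F_0)+2.
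\end{equation}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.05]
\fill[blue!12] (0,0)--(225:2.3) arc (225:315:2.3)--cycle;
\draw (0,0) circle (2.3);
\draw[thick] (225:2.3)--(45:2.3);
\draw[thick] (315:2.3)--(135:2.3);
\fill (0,0) circle (1.6pt);
\node at (225:2.65) {$d_j$};
\node at (315:2.65) {$d_k$};
\node at (45:2.8) {$d_{\tau(j)}$};
\node at (135:2.8) {$d_{\tau(k)}$};
\node at (180:0.7) {$F_0$};
\node at (270:0.7) {$F_1$};
\node at (0:0.7) {$F_2$};
\node at (90:0.7) {$F_3$};
\node at (211:1.35) {$c_j$};
\node at (329:1.35) {$c_k$};
\node at (27:1.5) {$c_{\tau(j)}$};
\node at (153:1.5) {$c_{\tau(k)}$};
\node at (270:1.8) {$U$};
\end{tikzpicture}
\caption{The segments and faces at a crossing $c$. Other pseudolines are not drawn. The shaded triangle is $U=H_j\cap H_{\tau(k)}$.}\label{fig:crossing}
\end{figure}

\subsection{Ising model}
Form the graph whose vertices are the black faces and whose edges are the crossings, each crossing joining the two black faces at it. For $c$ as above, put
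\[
\alpha_c:=\begin{cases}
\theta_k-\theta_j,&\text{if $F_1,F_3$ are black},\\
\pi/2-(\theta_k-\theta_j),&\text{if $F_0,F_2$ are black},
\end{cases}
\qquad x_c:=\cot(\alpha_c/2).
\]
In a tiling, $2\alpha_c$ is the angle at a white vertex of the rhombus dual to $c$, so these are the critical weights of~\cite{Gal}. A \emph{spin configuration} $\sigma$ assigns $\sigma_F=\pm1$ to each black face $F$. Its probability is $W(\sigma)/Z$, where
\[
W(\sigma):=\prod_{c=\{F,F'\}}x_c^{\sigma_F\sigma_{F'}/2},\qquad Z:=\sum_\sigma W(\sigma).
\]
The \emph{boundary correlation} $m_{p,q}$ is the expectation of $\sigma_{b_p}\sigma_{b_q}$. We do not assume that $M$ is independent of the arrangement; this will come out of the proof.

\subsection{The propagation equation}

\begin{definition}
A real-valued function $f$ on the set of segments is a \emph{solution} if at every crossing $c$, in the notation of Figure~\ref{fig:crossing},
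\begin{equation}\label{eq:prop}
f(c_{\tau(k)})+if(c_k)=e^{i(\theta_k-\theta_j)}\bigl(f(c_j)+if(c_{\tau(j)})\bigr).
\end{equation}
Its \emph{boundary vector} is $\bd(f):=\bigl((-1)^{r_k}f(s_k)\bigr)_{k\in[2n]}$. The boundary vectors of all solutions form a linear subspace $\B\subset\R^{2n}$.
\end{definition}

\begin{example}
For the square we have $n=2$, $\theta_k=(k-1)\pi/4$, and a single crossing. The space $\B$ consists of the vectors $y\in\R^4$ with $-y_4+iy_2=e^{i\pi/4}(y_1+iy_3)$. The first row $(1,1,m_{1,2},-m_{1,2})$ of $\Mt$ satisfies this equation exactly when $m_{1,2}=\sqrt2-1$. This agrees with the direct computation $m_{1,2}=(x_c-1)/(x_c+1)$, where $x_c=\sqrt2+1$.
\end{example}

\section{Proof of the formula}\label{sec:proof}

The first three lemmas hold for every region.

\begin{lemma}\label{lem:dim}
Every $y\in\B$ satisfies $\sum_k(-1)^ky_k^2=0$. Consequently, $\dim\B\le n$.
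\end{lemma}

\begin{proof}
Orient each segment so that its black face is on the left. At a crossing, the two segments of one pseudoline point in, and the two segments of the other point out. Taking squared absolute values in~\eqref{eq:prop}, we see that for any solution $f$, the flow $f^2$ is conserved at every crossing. The points $d_1,\dots,d_{2n}$ are alternately sinks and sources, which gives the identity. Hence a vector in $\B$ whose odd coordinates vanish is zero.
\end{proof}

\begin{lemma}\label{lem:ising}
Every row of $\Mt$ belongs to $\B$.
\end{lemma}

\begin{proof}
Fix $p\in[n]$. For a set $D$ of crossings, let $W_D$ be the weight $W$ with $x_c$ replaced by $1/x_c$ for all $c\in D$. For a black face $F$, put
\[
[F]_D:=\frac1Z\sum_\sigma\sigma_{b_p}\sigma_F\,W_D(\sigma),\qquad\text{so that}\quad [b_q]_\emptyset=m_{p,q}.
\]
We need two properties of these sums. First, let $U$ be a union of faces, and let $\partial U$ be the set of edges with exactly one endpoint in $U$. Reversing all spins in $U$ gives
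\begin{equation}\label{eq:flip}
[F]_D=\varepsilon_U(b_p)\,\varepsilon_U(F)\,[F]_{D\triangle\partial U},
\end{equation}
where $\varepsilon_U$ is $-1$ on the faces in $U$ and $1$ on the others. Second, for an edge $c=\{F,F'\}$ not in $D$,
\begin{equation}\label{eq:KC}
[F']_D+i[F]_{D\cup\{c\}}=e^{i\alpha_c}\bigl([F]_D-i[F']_{D\cup\{c\}}\bigr).
\end{equation}
This holds term by term. Indeed, $W_{D\cup\{c\}}=z^{\sigma_F\sigma_{F'}}W_D$ with $z=\tan(\alpha_c/2)$, and for either sign of $\sigma_F\sigma_{F'}$ the claim reduces to $1+iz=e^{i\alpha_c}(1-iz)$.

Put $\delta_k:=1$ for $k<2p$ and $\delta_k:=-1$ for $k\ge2p$. Thus, for $j<k$, the arc from $d_{2p-1}$ to $d_{2p}$ is part of the arc from $d_j$ to $d_k$ exactly when $\delta_j\delta_k=-1$. For a segment $s\subset\ell_j$ with $j<\tau(j)$, let $D(s)$ be the set of crossings on $\ell_j$ between $d_j$ and $s$, and define
\[
f(s):=\delta_j\,(-1)^{h(w(s))/2}\,[b(s)]_{D(s)}.
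\]

\emph{The function $f$ is a solution.} Take a crossing $c$ as in Figure~\ref{fig:crossing}, and put $D:=D(c_j)$ and $E:=D\cup\{c\}=D(c_{\tau(j)})$. The triangle $U$ contains $F_1$ but not $F_0,F_2,F_3$, and $\varepsilon_U(b_p)=\delta_j\delta_k$. At any other crossing on $\ell_j$ or $\ell_k$, the two black faces lie on opposite sides of that pseudoline. So $\partial U$ consists of $D\sqcup D(c_k)$, together with $c$ if $F_1$ is black. We apply~\eqref{eq:flip} to $f(c_k)$ and $f(c_{\tau(k)})$ and read off the heights from~\eqref{eq:four}. Up to a sign common to each row, the values of $f$ are
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
 & f(c_j)&f(c_{\tau(j)})&f(c_k)&f(c_{\tau(k)})\\ \hline
F_1,F_3\text{ black}&[F_1]_D&-[F_3]_E&[F_1]_E&[F_3]_D\\
F_0,F_2\text{ black}&[F_0]_D&[F_2]_E&[F_2]_D&[F_0]_E
\end{array}
\]
(In the first row, $f(c_k)$ receives one minus sign from $h(F_2)$ and another from $F_1\subset U$.) For the first row, \eqref{eq:prop} is~\eqref{eq:KC} with $(F,F')=(F_1,F_3)$. For the second, it is $i$ times the complex conjugate of~\eqref{eq:KC} with $(F,F')=(F_0,F_2)$.

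\emph{Its boundary vector is row $p$ of $\Mt$, up to sign.} Let $k\in[2n]$ and $q:=\lceil k/2\rceil$, so that $b(s_k)=b_q$. Put $\eta:=1$ if $k$ is even and $k>\tau(k)$, and $\eta:=0$ otherwise. With $j:=\min(k,\tau(k))$, we have
\[
\delta_j\,[b_q]_{D(s_k)}=(-1)^\eta\,\delta_k\,m_{p,q}.
\]
If $k=j$, this holds because $D(s_k)=\emptyset$. If $k=\tau(j)$, it is~\eqref{eq:flip} for $U=H_j$: here $D(s_k)=\partial H_j$, $\varepsilon_U(b_p)=\delta_j\delta_k$, and $b_q\subset H_j$ exactly when $k$ is even. Next, \eqref{eq:height} with $l=2\lfloor k/2\rfloor$ gives $h(w(s_k))/2=\lfloor k/2\rfloor-r_k-\eta$. Therefore
\[
(-1)^{r_k}f(s_k)=(-1)^{\lfloor k/2\rfloor}\,\delta_k\,m_{p,q},
\]
which equals $(-1)^{p-1}\mt_{p,k}$ by~\eqref{eq:double}.
\end{proof}

Since $\dim\phi(M)=n$, the two lemmas show that
\begin{equation}\label{eq:B}
\phi(M)=\B.
\end{equation}
We now extend the product in~\eqref{eq:curve} to every segment $s$ by setting
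\[
J(s):=\{l\in[2n]\mid s\subset H_{\tau(l)}\},\qquad g_s(t):=\prod_{l\in J(s)}\sin(t-\theta_l).
\]

\begin{lemma}\label{lem:curve}
For each $t\in\R$, the function $s\mapsto g_s(t)$ is a solution with boundary vector $\curve(t)$.
\end{lemma}

\begin{proof}
The boundary vector is $\curve(t)$ because $J(s_k)=J_k$. At a crossing $c$ as in Figure~\ref{fig:crossing}, the pseudolines other than $\ell_j,\ell_k$ contribute the same factor to all four segments. By~\eqref{eq:region}, the remaining factors on $c_j,c_{\tau(j)},c_{\tau(k)},c_k$ are, respectively,
\[
\sin(t-\theta_k),\qquad-\cos(t-\theta_k),\qquad\sin(t-\theta_j),\qquad-\cos(t-\theta_j).
\]
With these values, both sides of~\eqref{eq:prop} equal $-ie^{i(t-\theta_j)}$.
\end{proof}

For $j\in[2n]$, let $\nu_j:=\#\{k\in J_j\mid v_k=v_j\}$. This is the order of vanishing of $\gamma_j$ at $t=\theta_j$.

\begin{lemma}\label{lem:rank}
If $R$ is non-alternating, then $\dim\Span(\curve)\ge n$.
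\end{lemma}

\begin{proof}
Let $j<\tau(j)$, and let $k\in J_j$ satisfy $v_k=v_j$. The cyclic order $j,k,\tau(j),\tau(k)$ is excluded by~\eqref{eq:parallel}, and the order $j,\tau(j),k,\tau(k)$ would make $R$ alternating. Hence $j<k<\tau(k)<\tau(j)$. For any $l<j$, the set $J_l$ therefore contains $j$ and all $\nu_j$ such indices $k$, so $\gamma_l$ vanishes at $\theta_j$ to order greater than $\nu_j$. Thus the derivative $\curve^{(\nu_j)}(\theta_j)$, which lies in $\Span(\curve)$, has its first nonzero coordinate in position $j$. The $n$ vectors obtained in this way are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:curve} and~\eqref{eq:B}, the space $\Span(\curve)$ is contained in the $n$-dimensional space $\phi(M)$. Lemma~\ref{lem:rank} forces equality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The coordinates of $\curve$ lie in the space $\mathcal P$ of homogeneous polynomials of degree $n-1$ in $\cos t$ and $\sin t$. A nonzero element of $\mathcal P$ has at most $n-1$ zeros in $[0,\pi)$. So a linear form that vanishes at $\curve(t_1),\dots,\curve(t_n)$ vanishes on the whole curve, and these $n$ vectors span $\Span(\curve)$. For any $A$ with this row span, Theorem~\ref{thm:main} gives $A=C\Mt$ with $C$ invertible. Then $AK_n=C$.
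\end{proof}

\section{Regular polygons}\label{sec:regular}

The regular $2n$-gon is the non-alternating region with $\tau(k)\equiv k+n\pmod{2n}$ and $\theta_k=(k-1)\pi/2n$.

\begin{corollary}[{\cite[Theorem~1.1]{Gal}}]
For the regular $2n$-gon, $p,q\in[n]$, and $k=|p-q|$,
\[
m_{p,q}=(-1)^k+\frac2n\sum_{l=1}^k\frac{(-1)^{k-l}}{\sin((2l-1)\pi/2n)}.
\]
\end{corollary}

\begin{proof}
Here~\eqref{eq:curve} reads $\gamma_j(t)=\gamma_1(t-\theta_j)$. By Theorem~\ref{thm:main}, row $p$ of $\Mt$ is therefore $(P(\theta_j))_{j\in[2n]}$ for some $P\in\mathcal P$. The function $Q(t):=P(t)+P(t+\pi/2n)$ also lies in $\mathcal P$. By~\eqref{eq:double}, $Q(\theta_{2q-1})$ is $2$ for $q=p$ and $0$ for the other $q\in[n]$. These $n$ values determine $Q$, so
\[
Q(t)=\frac{2\sin\bigl(n(t-\theta_{2p-1})\bigr)}{n\sin(t-\theta_{2p-1})}.
\]
Evaluating at $t=\theta_{2q}$ for $p\le q<n$, we get
\[
m_{p,q}+m_{p,q+1}=\frac{2}{n\sin((2q-2p+1)\pi/2n)}.
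\]
Together with $m_{p,p}=1$ and the symmetry of $M$, this gives the formula.
\end{proof}

\section{Alternating regions}\label{sec:alternating}

For an arbitrary region, a basis of $\phi(M)$ is obtained by truncating derivatives of $\curve$. For $y\in\C^{2n}$, let $y|_j$ be the vector obtained by replacing with $0$ the coordinates outside the cyclic interval $\{j,j+1,\dots,\tau(j)\}$. These are the coordinates $l$ for which $j\in J_l$.

\begin{theorem}\label{thm:all}
Let $R$ be any region. For each $j\in[2n]$, choose complex numbers $\lambda_{j,0},\dots,\lambda_{j,\nu_j}$ with $\lambda_{j,\nu_j}\ne0$, and put
\[
u_j:=\sum_{r=0}^{\nu_j}\lambda_{j,r}\,\curve^{(r)}(\theta_j)\big|_j.
\]
Then for every $k\in[2n]$, the vectors $u_j$ with $j\in J_k\cup\{k\}$ form a basis of $\phi(M)\otimes\C$.
\end{theorem}

The vectors in~\cite[Theorem~6.1]{Gal} are $\boldsymbol\Gamma^{(\nu_j)}(v_j)|_j$, where $\boldsymbol\Gamma$ is the polynomial curve with $\boldsymbol\Gamma(e^{2it})=(2ie^{it})^{n-1}\curve(t)$. By the chain and product rules they have the above form, so that theorem is a special case.

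\begin{proof}
Fix $j$ and $r\le\nu_j$. Differentiating in Lemma~\ref{lem:curve} shows that $s\mapsto g_s^{(r)}(\theta_j)$ is a solution. Let $f$ be obtained from it by setting the value to $0$ on every segment $s$ with $j\in J(s)$. We claim that $f$ is still a solution.

At a crossing not on $\ell_j$, either all four values are kept or all four are set to $0$, so~\eqref{eq:prop} holds. Let $c$ be a crossing on $\ell_j$, and let $s$ be the segment at $c$ with $j\in J(s)$. If $l\in J_j$ and $v_l=v_j$, then by~\eqref{eq:parallel} the point $c$ is on the same side of $\ell_l$ as $d_j$, so $l\in J(s)$. Hence $g_s$ vanishes at $\theta_j$ to order greater than $\nu_j$, and the value at $s$ was already $0$. This proves the claim. By~\eqref{eq:B}, the vector $\curve^{(r)}(\theta_j)|_j=\bd(f)$ lies in $\phi(M)$, and so $u_j\in\phi(M)\otimes\C$.

Now list the coordinates in cyclic order starting from $k$. For $j\in J_k\cup\{k\}$, the index $j$ precedes $\tau(j)$, so all coordinates of $u_j$ before the $j$-th vanish. The $j$-th coordinate is $\lambda_{j,\nu_j}\gamma_j^{(\nu_j)}(\theta_j)\ne0$. Thus these $n$ vectors are linearly independent.
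\end{proof}

\section{Concluding remarks}

\subsection{Independence of the tiling}
The basis in Theorem~\ref{thm:all} depends only on $R$, and $\phi(M)$ determines $M$ as in Corollary~\ref{cor:main}. So $M$ is the same for all arrangements. This is usually deduced from the star-triangle relation and the fact that any two tilings are connected by flips.

\subsection{A question of Galashin}
Question~7.1 of~\cite{Gal} asks for elementary proofs of two properties of $\curve$. One of them is the identity
\[
\sum_{k=1}^{2n}(-1)^k\gamma_k(t)\gamma_k(t')=0\qquad\text{for all }t,t'\in\R.
\]
It follows by polarization from Lemmas~\ref{lem:dim} and~\ref{lem:curve}, neither of which involves the Ising measure. The other is that the nonzero maximal minors of a matrix with row span $\Span(\curve)$ have a common sign. Our argument neither uses nor proves this second property.

\end{document}
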